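\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Pic}{Pic}

\title{Differentials on squaring operations in the equivariant and motivic Adams spectral sequences}
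\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a formula for the Adams differential on $\Sq^ix$, where $x$ is any class in the $C_2$-equivariant Adams spectral sequence or in the motivic Adams spectral sequence over any field of characteristic not $2$. It covers differentials of arbitrary length, and it extends Tilson's formula for $d_2$ on squaring operations of permanent cycles. The coefficients are computed from the Kahn--Priddy map. We end with some infinite families of differentials.
\end{abstract}

\tableofcontents

\section{Introduction}

Steenrod operations on the $E_2$-page are one of the few tools that produce infinitely many Adams differentials at once. Building on work of Kahn, Milgram and M\"akinen, Bruner found the general classical formula \cite[Chapter VI]{BMMS}. If $x$ survives to $E_r$, then two terms compete to be the differential on $\Sq^ix$. One is $\Sq^{i+r-1}d_rx$, and the other comes from an attaching map in a stunted projective space.

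Tilson \cite{Til} proved a special case in the $C_2$-equivariant and real motivic settings: he computed $d_2\Sq^ix$ when $x$ is a permanent cycle. This does not reach $d_2h_5$. Balderrama, Culver and Quigley \cite{BCQ} later determined $d_2$ on the classes $h_n$ over all fields of characteristic not $2$, using a computation of $\Ext$ in low filtration in place of power operations. Balderrama \cite{Bal} has treated a different operation, the norm from the classical to the $C_2$-equivariant spectral sequence.

Here we allow any class $x$, any length of differential and any base field of characteristic not $2$. We index so that $\Sq^i\colon \Ext^{s,t,q}\to\Ext^{s+i,2t,2q}$, where $s$ is the filtration, $t-s$ is the stem and $q$ is the weight. Following Bruner, we write $d_*z=a\dotplus b$ to say that $z$ survives until it can hit the term of lower filtration, and that its differential on that page is that term, or is $a+b$ if the two filtrations agree. A term keeps its formal filtration even if it is zero.

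For $g\geq1$ put
\[
n_g=\begin{cases}2g-1& g\equiv0,1 \pmod 4\\ 2g-2& g\equiv 2\pmod 4\\ 2g-3& g\equiv 3\pmod 4.\end{cases}
\]
This is the first positive stem in which the classical $E_2$-page is nonzero in filtration $g$ \cite{AdamsPer}. Let $b_g$ be the nonzero class there, so that $b_1,b_2,\ldots$ are the classical elements $h_1,h_1^2,h_1^3,h_0^3h_3,\mathrm{P}h_1,\ldots$. We also write $b_g$ for its image in weight $0$.

\begin{thm}\label{thm:A}
Consider the mod $2$ Adams spectral sequence of the sphere, or of any $E_\infty$-ring, in $C_2$-spectra or in motivic spectra over a field of characteristic not $2$. Let $x\in E_2^{s,t,q}$ survive to $E_r$, where $r\geq 2$, and let $y\in E_2$ represent $d_rx$. Let $0\leq i\leq s$, and choose $j\geq0$ with $t-i+1=2^jp'$ and $q=2^jq'$ for integers $p',q'$. Then
\[
d_*\Sq^ix=\Sq^{i+r-1}y\ \dotplus\ \gamma_j\,\Sq^{i+v_j}x,
\]
where $\omega=p'h_0+(p'+q')\rho h_1$ and
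\begin{equation}\label{eq:coeff}
(\gamma_j,\ v_j,\ m_j)=\begin{cases}
\big((\Sq^0)^j\omega,\ \ 2^j,\ \ 2^j\big)& j\leq3\\
\big(b_g\,(\Sq^0)^3\omega,\ \ 8+n_g,\ \ 8+n_g+g\big)& j=3+g,\ g\geq1.
\end{cases}
\end{equation}
The first term corresponds to a $d_{2r-1}$ and the second to a $d_{m_j+1}$.
\end{thm}

The first few values are as follows.
\[
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\ \hline
v_j&1&2&4&8&9&10&11&15&17\\
m_j+1&2&3&5&9&11&13&15&20&23
\end{array}
\]
Taking $j=0$ and $r=2$ gives, for \emph{every} $x\in E_2^{s,t,q}$,
\begin{equation}\label{eq:d2}
d_2\Sq^ix=\big((t-i+1)h_0+(t-i+1+q)\rho h_1\big)\,\Sq^{i+1}x .
\end{equation}
For permanent cycles over $\R$ or $C_2$ this is Tilson's theorem; the coefficient is his $\alpha_{t-i-1,q}$.

Classically, Bruner identifies the second term only when $v_j\leq10$, that is, for $j\leq5$; see also \cite[Chapter 11]{BR}. Theorem \ref{thm:A} has no such restriction, and its proof applies to ordinary spectra and to $G$-spectra for any finite group $G$ (Theorem \ref{thm:main}). For $j\geq6$ the coefficient can vanish, as the classical $h_1^3h_3$ does. In that case the content of the second term is its length, which is at least $3j-3$. We do not claim that the displayed differential is always nonzero.

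When $v_j>s-i$ the second term vanishes by instability, and more can be said. Let $\psi(j)=8a+2^b$, for $j=4a+b$ with $0\leq b\leq3$, be the Radon--Hurwitz number. We call the $C_2$-equivariant and real motivic settings the \emph{real cases}.

\begin{thm}\label{thm:B}
Keep the notation of Theorem \ref{thm:A}.
\begin{enumerate}
\item Suppose $s-i+1=v_j$, where $j\leq1$, or $j\leq5$ in the real cases. Then $d_*\Sq^ix=\Sq^{i+r-1}y\dotplus\gamma_j\,xy$.
\item Suppose $s-i+1<n_{j+1}$, or $s-i+1<\psi(j)$ in the real cases. Then $d_{2r-1}\Sq^ix=\Sq^{i+r-1}y$.
\end{enumerate}
\end{thm}

The following sample application is explained in Section \ref{sec:apps}.

\begin{cor}\label{cor:apps}
In the Adams spectral sequence of the sphere, $C_2$-equivariantly or over any field of characteristic not $2$:
\begin{enumerate}
\item $d_2c_2=h_0f_1\neq0$, and $d_2c_{n}=(h_0+\rho h_1)f_{n-1}\neq0$ for $n\geq3$;
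\item $d_2f_n=0$ and $d_3f_n=\Sq^0(h_0+\rho h_1)\cdot\Sq^2f_{n-1}$ for $n\geq3$;
\item $h_n^2$ survives to $E_4$ for $n\geq3$.
\end{enumerate}
\end{cor}

\begin{rmk}
The use of extended powers of universal examples is Bruner's method, and Proposition \ref{prop:square} is a filtered form of his analysis of the extended square of a cell pair. Our model of the Adams filtration comes from \cite{GIKR} and is a variant of synthetic spectra \cite{Pst}. The idea of studying Bruner's formulas through power operations on synthetic spectra is, as far as we know, due to Burklund; compare \cite{BX}. Bounds on the Adams filtration of $J$ coming from divisibility by $2$ go back to Stolz; see \cite{BHS}. The main new ingredient here is Theorem \ref{thm:thom}, which computes the relevant attaching maps for an arbitrary invertible object without a realization functor. As in \cite{Til}, $E_\infty$-rings are naive: we use no norms.
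\end{rmk}

\subsection{Outline of the paper}
Sections \ref{sec:back} and \ref{sec:filt} fix the setting, and Section \ref{sec:outline} describes the method. Sections \ref{sec:ops} and \ref{sec:einf} realize the algebraic operations on a filtered $E_\infty$-ring. Section \ref{sec:ext} reduces the problem to a differential on a Thom class, which Section \ref{sec:thom} computes. The few facts specific to the equivariant and motivic settings are in Section \ref{sec:mot}. Section \ref{sec:diff} contains the proofs of the main theorems and the applications.

\section{Background on equivariant and motivic homotopy theory}\label{sec:back}

Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category with unit $S$, and write $\map$ for its mapping spectra. Let $H$ be an $E_\infty$-ring in $\cC$ and let $\overline H$ be the fiber of $S\to H$. We assume the following throughout.

\begin{defn}
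The pair $(\cC,H)$ satisfies the \underline{Connectivity Condition} if $\map(S,H)\simeq\HF$ and $\map(S,H\wedge\overline H^{\wedge s})$ is connective for all $s\geq0$.
\end{defn}

\begin{lemma}\label{lem:examples}
The condition holds for $G$-spectra with $G$ finite and $H=\mathrm H\underline{\F}_2$. It also holds for motivic spectra over a field of characteristic not $2$, with $H$ representing mod $2$ motivic cohomology.
\end{lemma}
\begin{proof}
The first requirement is the cohomology of a point in integer degrees. For the second, use the usual $t$-structure on $G$-spectra or Morel's homotopy $t$-structure \cite{Mor}. Both $S$ and $H$ are connective. On $\underline\pi_0$ the unit is the surjection from the Burnside Mackey functor to $\underline\F_2$, or from $K^{MW}_*$ to $K^M_*/2$. So $\overline H$ is connective. Connective objects are closed under smash products, and $\map(S,-)$ takes them to connective spectra.
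\end{proof}

For an $E_\infty$-ring $R$ in $\cC$ put $Y_R^\bullet=R\wedge H^{\wedge\bullet+1}$. For an invertible object $P$, the Adams spectral sequence is that of the cosimplicial spectrum $\map(P,Y_R^\bullet)$. We write $P+t$ for $\Sigma^tP$ and $2P$ for $P\wedge P$, so that
\[
E_2^{s,P}=H^s\big(\pi_0\map(P,Y_R^\bullet)\big),\qquad d_r\colon E_r^{s,P}\to E_r^{s+r,P+r-1}.
\]
In the settings of Theorem \ref{thm:A} we take $P=S^{t,q}$. There the dual Steenrod algebra $\cA_*$ is free over $\M_2=\pi_{**}H$ \cite{HK,HKO}, and $E_2$ is the usual $\Ext$ group. Convergence plays no role in this paper.

Write $\E^{s,t}$ for the $E_2$-page with $R=S$ and $P=\Sigma^tS$. The Connectivity Condition gives
\begin{equation}\label{eq:vanish}
\E^{0,0}=\F_2,\qquad \E^{0,t}=0\ \text{ for }t\neq0,\qquad \E^{s,t}=0\ \text{ for }t<s.
\end{equation}
It also shows that each $\map(S,Y_S^n)$ is connective.

\section{Background on filtered spectra}\label{sec:filt}

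A filtered spectrum $A$ is a sequence $\cdots\to A_{t+1}\to A_t\to\cdots$. We call $t$ the \emph{level}. Filtered spectra are symmetric monoidal under Day convolution, with unit $\one$. Put $A(n)_t=A_{t-n}$ and let $\lambda\colon A\to A(1)$ be the structure map. Then $\one(t)$ corepresents $A\mapsto A_t$. We write $(A/\lambda^n)_t=A_t/A_{t+n}$ and $\gr^tA=A_t/A_{t+1}$.

\begin{defn}
For $n\geq1$, $x\in\pi_a\gr^tA$ and $y\in\pi_{a-1}\gr^{t+n}A$, we write $d_{n+1}x=y$ if $x$ has a lift to $\pi_a(A_t/A_{t+n})$ whose boundary in $\pi_{a-1}A_{t+n}$ reduces to $y$.
\end{defn}

If the spectral sequence of $A$ is indexed to begin at $E_2=\pi_*\gr A$, this says that $x$ survives to $E_{n+1}$ and that $y$ represents its differential. The $E_2$-pages of interest are $\F_2$-vector spaces, so we ignore signs there.

The universal example is the cofiber $C_n$ of $\lambda^n\colon\one\to\one(n)$. It has classes $\iota\in\pi_1\gr^0C_n$ and $\iota'\in\pi_0\gr^nC_n$, with $d_{n+1}\iota=\iota'$ and $d_{m+1}\iota=0$ for $m<n$. We have $d_{n+1}x=y$ exactly when some map $\Sigma^{a-1}C_n(t)\to A$ carries $\iota$ to $x$ and $\iota'$ to $y$.

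Each $\one/\lambda^n$ is an $E_\infty$-ring, so pairings of filtered spectra induce pairings modulo $\lambda^n$. The boundary $\delta\colon A/\lambda^n\to\Sigma(A/\lambda^n)(-n)$ satisfies the Leibniz rule for these pairings. It is enough to check this for $A=\one$. The target then vanishes in levels $0$ and $-2n$, so a map to it from $\one/\lambda^n\wedge\one/\lambda^n$ is determined by its restrictions to the two factors. Both sides of the Leibniz rule restrict to $\delta$.

\section{An outline of the method}\label{sec:outline}

The proof has three ingredients.
\begin{enumerate}
\item The Adams spectral sequence comes from a filtered $E_\infty$-ring $A$ whose power operations modulo $\lambda$ are the $\Sq^i$. A differential $d_rx=y$ is a map $X\wedge C_{r-1}\to A$, where $X$ is a sphere.
\item Write $D_2$ for the extended square. There is a map $D_2X\wedge C_{2r-2}\to D_2(X\wedge C_{r-1})$. The two terms of Theorem \ref{thm:A} are the two terms of the Leibniz rule in its source.
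\item By Atiyah duality, the differentials in $D_2X$ follow from the differential on the Thom class of a local system over $\RP^\infty$. This local system is obtained from $2^j$ times the Kahn--Priddy map.
\end{enumerate}

\section{Power operations in $\Ext$}\label{sec:ops}

The groups $\pi_0\map(P^{\wedge n},Y_R^\bullet)$, for $n\geq0$, form a cosimplicial graded $\F_2$-algebra. It is commutative, because automorphisms of invertible objects act on it through the units of $\pi_0\map(S,H)=\F_2$.

By acyclic models, the Alexander--Whitney map has a natural $\Sigma_2$-equivariant refinement, unique up to natural equivariant homotopy. This refinement gives the cup-$a$ products. For $x\in E_2^{s,P}$ we define
\[
\Sq_ax=\Sq^{s-a}x=[x\cup_ax]\in E_2^{2s-a,2P},
\]
and we put $\Sq^ix=0$ for $i>s$. These operations satisfy the Cartan formula and the Adem relations \cite{May}. On a $1$-cocycle, $\Sq^0$ is given by squaring in cosimplicial degree $1$.

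When $E_2$ is an $\Ext$ group, the cup-$a$ products on the cobar resolution form a chain map of the kind shown to be unique up to homotopy in \cite[Lemma IV.2.3]{BMMS}. So, up to indexing, these are the operations used by Bruner and Tilson.

\section{$E_\infty$-structures on Adams filtrations}\label{sec:einf}

Let $\Pic(\cC)$ be the symmetric monoidal $\infty$-groupoid of invertible objects. Define a functor from $\Pic(\cC)^{op}$ to filtered spectra by
\[
\Gamma(R)(P)_t=\Tot\,\tau_{\geq t}\map(P,Y_R^\bullet).
\]
Then $\pi_a\gr^t\Gamma(R)(P)=E_2^{t-a,P+t}$. By the d\'ecalage theorem \cite[Proposition 6.3]{Lev}, \cite{Ant}, the spectral sequence of $\Gamma(R)(P)$ is the Adams spectral sequence from $E_2$ on.

Mapping spectra, the Whitehead tower and $\Tot$ are lax symmetric monoidal. Hence $\Gamma(R)$ is an $E_\infty$-algebra over $\Gamma(S)$ for Day convolution. Let $\cD$ be the category of $\Gamma(S)$-modules, and now write $\one$ for its unit. The free modules on representable functors give a symmetric monoidal functor $\nu\colon\Pic(\cC)\to\cD$ with
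\[
\map_\cD(\nu P(t),A)=A(P)_t .
\]
We call the invertible objects $\Sigma^a\nu P(t)$ \emph{spheres}. Section \ref{sec:filt} applies in $\cD$, one $P$ at a time.

Let $\Lambda=\Gamma(S)(S)$. This is a filtered $E_\infty$-ring, and $\Lambda_0$ is the endomorphism ring of $\one$. Modulo $\lambda$, every map in $\cD$ is linear over $\pi_*\gr\Lambda=\E$.

\begin{lemma}\label{lem:Lambda}
We have $\gr^t\Lambda=0$ for $t<0$ and $\gr^0\Lambda=\HF$. For $t\geq1$, the homotopy of $\gr^t\Lambda$ lies in degrees $0,\ldots,t-1$. Consequently:
\begin{enumerate}
\item $\pi_a(\Lambda_0/\Lambda_m)=0$ for $a\geq\max(1,m-1)$.
\item If $a\geq1$ and $\alpha\in\pi_a\Lambda_0$, then $2^n\alpha$ lifts to $\Lambda_{a+1+n}$.
\item A local system in $\cD$ with fiber $\one$ has a unique trivialization modulo $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The description of $\gr\Lambda$ restates \eqref{eq:vanish}, and (1) follows. By (1), $\alpha$ lifts to $\Lambda_{a+1}$. Since $2$ lifts to $\Lambda_1$, we get (2). For (3), the space of $\one/\lambda$-linear automorphisms of $\one/\lambda$ is $GL_1(\HF)$, which is contractible.
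\end{proof}

Put $D_2X=(X\wedge X)_{h\Sigma_2}$. If $X$ is a sphere, then (3) identifies $D_2X/\lambda$ with $(X\wedge X\wedge\RP^\infty_+)/\lambda$. This is free over $\one/\lambda$ on classes $e_a\colon\Sigma^aX\wedge X\to D_2X/\lambda$ for $a\geq0$. Put $e_a=0$ for $a<0$.

\begin{lemma}\label{lem:ops}
Let $X=\Sigma^b\nu P(t)$ and let $x\colon X\to\Gamma(R)/\lambda$. The induced map $D_2X/\lambda\to\Gamma(R)/\lambda$ carries $e_a$ to $\Sq_ax$.
\end{lemma}
\begin{proof}
The product $\gr^t\Gamma(R)(P)^{\wedge2}\to\gr^{2t}\Gamma(R)(2P)$ is obtained by totalizing an equivariant $\HF$-bilinear pairing of cosimplicial Eilenberg--Mac Lane spectra. In each cosimplicial degree, the source of this pairing is $2t$-connective and the target is concentrated in degree $2t$. The pairing and its equivariance are therefore determined by the effect on $\pi_{2t}$, which is the commutative product of Section \ref{sec:ops}. The lax symmetric monoidal structure of $\Tot$ on cosimplicial vector spaces is a natural equivariant refinement of the Alexander--Whitney map. By uniqueness, it gives the cup-$a$ products.
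\end{proof}

\section{Extended powers and Thom complexes}\label{sec:ext}

Fix $x\in E_2^{s,P}$ with $d_rx=y$, and put
\[
\ell=r-1,\qquad A=\Gamma(R),\qquad X=\Sigma^{-s-1}\nu P,\qquad K=X\wedge C_\ell,\qquad V=X\wedge X,\qquad B=D_2X.
\]
The differential is represented by a map $K\to A$, which induces $\xi\colon D_2K\to A$.

For a map $f\colon V\to Z$, let $T(Z)$ be the total cofiber of the square
\begin{equation}\label{eq:T}
\begin{array}{ccc}
V&\xrightarrow{\ \lambda^\ell\ }&V(\ell)\\
{\scriptstyle f}\downarrow&&\downarrow{\scriptstyle \lambda^\ell f}\\
Z&\xrightarrow{\ \lambda^{2\ell}\ }&Z(2\ell).
\end{array}
\end{equation}
Taking horizontal cofibers gives a cofiber sequence $V\wedge C_\ell\to Z\wedge C_{2\ell}\to T(Z)$. For the identity map of $V$ we get $T(V)=V(\ell)\wedge C_\ell$.

\begin{prop}\label{prop:square}
For the inclusion $V\to B$ of the bottom cell, $T(B)\simeq D_2K$. Modulo $\lambda$, the composite $B\wedge C_{2\ell}\to D_2K\to A$ satisfies
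\[
e_a\iota'\mapsto\Sq_ay,\qquad e_{a+1}\iota\mapsto\Sq_ax,\qquad e_0\iota\mapsto0\qquad(a\geq0).
\]
The composite $T(V)\to D_2K\to A$ carries the class of the top cell to $xy$.
\end{prop}
\begin{proof}
The object $K$ is the cofiber of $X\to X(\ell)$. So $K\wedge K$ is, equivariantly, the cofiber of
\[
\big(X(\ell)\wedge X\big)\cup_{X\wedge X}\big(X\wedge X(\ell)\big)\longrightarrow X(\ell)\wedge X(\ell).
\]
The source is the pushout of $X\wedge X\leftarrow\Sigma_{2+}\wedge V\to\Sigma_{2+}\wedge V(\ell)$. The functor $t\mapsto\one(t)$ is symmetric monoidal on the poset $\mathbb Z$, so taking homotopy orbits gives the map $B\cup_VV(\ell)\to B(2\ell)$ of \eqref{eq:T}. This proves the first claim.

Under this equivalence, $B(2\ell)\to D_2K$ is $D_2$ of the inclusion $X(\ell)\to K$, and $T(V)\to D_2K$ is $X(\ell)\wedge K\to K\wedge K\to D_2K$. Together with Lemma \ref{lem:ops}, this gives the claims about $e_a\iota'$ and $xy$.

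Now apply $[\Sigma^*V,-/\lambda]$ to the cofiber sequence $V\wedge C_\ell\to B\wedge C_{2\ell}\to D_2K$. By Lemma \ref{lem:Lambda}, the first term has basis $\iota$ and the second has basis $\{e_a\iota\}_{a\geq0}$. The map sends $\iota$ to $e_0\iota$. So $e_0\iota$ maps to zero, and $e_{a+1}\iota$ maps to the only nonzero element of $[\Sigma^{a+2}V,D_2K/\lambda]$.

On the other hand, $K/\lambda$ splits as $\Sigma X/\lambda\vee X(\ell)/\lambda$, and the map to $A/\lambda$ is $x$ on the first summand. Hence $D_2(\Sigma X)/\lambda$ is a summand of $D_2K/\lambda$. Its class $e_a$ must be that same nonzero element, and $\xi$ carries it to $\Sq_ax$ by Lemma \ref{lem:ops}.
\end{proof}

For an invertible object $X'$ of $\cD$, let
\[
\cL(X')=(X'\wedge X')\wedge(X'\wedge X')^{-1},
\]
where $\Sigma_2$ acts by the switch on the first factor and trivially on the second. This is a local system on $\RP^\infty$ with fiber $\one$, and it is multiplicative in $X'$. We write $\cL(Q)$ for $\cL(\nu Q)$.

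The system $\cL(\one(1))$ is trivial. Let $L$ be the tautological line bundle. Both $\cL(\Sigma\one)$ and $\cL(\Sigma S)$ are induced from the spherical fibration $S^{L-1}$ along the unit $S^0\to\Lambda_0$, so they agree.

For a local system $\cL$ with fiber $\one$, write $\cL^{\RP^N}$ for its limit over $\RP^N$. By Lemma \ref{lem:Lambda}(3), the $E_2$-page of $\cL^{\RP^N}$ in integer degrees is free over $\E[u]/u^{N+1}$ on a Thom class $U$. Here $u$ generates $H^1(\RP^N;\F_2)$.

\begin{prop}\label{prop:dual}
Let $0\leq i\leq s$, $N=s-i+1$ and $\cL=\cL(\Sigma^{1-i}P)$. There is a map $\Sigma^NV\wedge\cL^{\RP^N}\to B$ that carries $u^vU$ to $e_{N-v}$ modulo $\lambda$.
\end{prop}
\begin{proof}
The object $B$ is the colimit of $V\wedge\cL(\Sigma^{-s-1}P)$ over $\RP^\infty$. By Atiyah duality, the colimit of a local system over $\RP^N$ is the limit of its twist by the tangent sphere bundle. The tangent bundle is stably $N+(N+1)(L-1)$. So the colimit over $\RP^N$ is $\Sigma^NV\wedge\cL(\Sigma^{N-s}P)^{\RP^N}$, and $N-s=1-i$. Modulo $\lambda$ all of these local systems are trivial, and the equivalence is mod $2$ Poincar\'e duality.
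\end{proof}

\section{Thom classes over projective spaces}\label{sec:thom}

In this section we evaluate local systems at $S$ and regard them as local systems of filtered $\Lambda$-modules.

Let $Q\in\Pic(\cC)$. The switch on $Q\wedge Q$ defines a unit $\theta\in\pi_0\Lambda_0$. The element $1-\theta$ lifts uniquely to $\pi_0\Lambda_1$, and we let $\omega(Q)\in\E^{1,1}$ be the reduction of this lift. Define $\gamma_j(Q)$ by \eqref{eq:coeff} with $\omega=\omega(Q)$. The classes $b_g$ map to $\E$ through $\HF^{\wedge\bullet+1}\to\map(S,Y_S^\bullet)$.

\begin{thm}\label{thm:thom}
The Thom class of $\cL(Q)^{\wedge2^j}$ over $\RP^\infty$ satisfies $d_{m_j+1}U=\gamma_j(Q)\,u^{v_j}U$.
\end{thm}

We will use one elementary observation several times. Say that $\cL$ is \emph{clutched by $\alpha\in\pi_k\Lambda_0$} if its restriction to $\RP^{k+1}$ is pulled back from the local system on the top cell $S^{k+1}$ with clutching function $1-\alpha$. The limit over $S^{k+1}$ is the fiber of $\alpha\colon\one\to\Sigma^{-k}\one$. So if $\alpha$ has a lift to $\Lambda_m$, with $m\geq1$ and with reduction $c$, then
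\begin{equation}\label{eq:clutch}
d_{m+1}U=c\,u^{k+1}U\quad\text{over }\RP^{k+1}.
\end{equation}

\subsection{The Kahn--Priddy map}

Let $\mathrm{tr}$ be the transfer of $S^\infty\to\RP^\infty$, and let $\kappa=2-\mathrm{tr}(1)$. This is a reduced stable cohomotopy class of $\RP^\infty$. The object $\nu Q$ determines a map from $S^0$ to the Picard spectrum of $\cD$, and its square with the switch action is its transfer \cite{KP}. Hence $\cL(Q)^{\wedge2^j}$ is classified by the image of $-2^j\kappa$ under this map.

Put $\mu_g=n_g+g$. Then $\mu_1=2$, $\mu_{g+1}\geq\mu_g+2$, and $3g-3\leq\mu_g\leq3g-1$.

\begin{lemma}\label{lem:KP}
\begin{enumerate}
\item For $g\geq1$, the restriction of $2^{g-1}\kappa$ to $\RP^{n_g}$ factors through the top cell, by a $2$-primary element $\beta_g\in\pi_{n_g}S^0$ detected by $b_g$.
\item There are classes $\kappa_g\in\pi_0(\Lambda_{\mu_g})^{\RP^\infty}$ such that $\kappa_1$ lifts $\kappa$, $\kappa_{g+1}$ lifts $2\kappa_g$, and $\kappa_g$ reduces to $b_gu^{n_g}$.
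\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cdots\to W_1\to W_0=S^0_{(2)}$ be a minimal Adams tower. Since $\kappa$ is zero in homology, it has a lift $k_1\colon\RP^\infty\to W_1$. Since $W_g/W_{g+1}$ is an $\HF$-module, we may inductively lift $2k_g$ to $k_{g+1}\colon\RP^\infty\to W_{g+1}$.

Adams' vanishing theorem \cite{AdamsPer} says that the classical $\Ext^{s,t}$ is zero for $0<t-s<n_s$. So $\pi_aW_g=0$ for $0<a<n_g$. The reduced cohomology of $\RP^\infty$ vanishes in degrees $\leq0$, so $k_g$ lifts to $\tau_{\geq n_g}W_g$, uniquely up to homotopy. On $\RP^{n_g}$ this lift factors through the top cell. This gives $\beta_g$, of filtration at least $g$.

We claim that $\beta_g\neq0$. Mahowald and Ravenel \cite{MR} (see also \cite{GI}) show that the root invariant of $2^g$ lies in stem $n_g$. In particular $2^g$ is nonzero in $\pi_{-1}\RP^\infty_{-n_g-1}$. By duality this group is the ring $\pi^0(\RP^{n_g}_+)/(\mathrm{tr}(1))$, in which $2^g=2^{g-1}\kappa$. This proves the claim. The stem $n_g$ contains nothing in filtration above $g$, so $b_g$ detects $\beta_g$. This proves (1).

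For a spectrum $W$, put $\Gamma^{cl}(W)_t=\Tot\tau_{\geq t}(W\wedge\HF^{\wedge\bullet+1})$. There are natural maps $\tau_{\geq t}W\to\Gamma^{cl}(W)_t$, and there is a ring map $\Gamma^{cl}(W_0)\to\Lambda$. The cofiber sequence $W_g\to W_g/W_{g+1}\to\Sigma W_{g+1}$ is short exact in homology, so $\Gamma^{cl}$ preserves it. Since $\Gamma^{cl}(\Sigma W)=\Sigma\Gamma^{cl}(W)(1)$, its boundary is a map of $\Gamma^{cl}(W_0)$-modules
\[
\Gamma^{cl}(W_{g+1})_t\longrightarrow\Gamma^{cl}(W_g)_{t+1}.
\]
Comparison with $W_g\to0\to\Sigma W_g$ shows that this lifts the map induced by $W_{g+1}\to W_g$; compare \cite[Section 9]{BHS}. Define $\kappa_g$ to be the composite
\[
\RP^\infty\to\tau_{\geq n_g}W_g\to\Gamma^{cl}(W_g)_{n_g}\to\Gamma^{cl}(W_0)_{n_g+g}\to\Lambda_{\mu_g}.
\]
Then $\kappa_1$ lifts $\kappa$. By uniqueness of the lifts to $\tau_{\geq n_g}W_g$, the class $\kappa_{g+1}$ lifts $2\kappa_g$.

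The $\HF$-module $\gr^{n_g}\Gamma^{cl}(W_g)$ has no homotopy above degree $n_g$. So the class of $k_g$ in its cohomology is $u^{n_g}$ times the Hurewicz image of the lift of $\beta_g$ to $W_g$. The remaining maps are $\HF$-linear modulo $\lambda$, and they carry this Hurewicz image to the class $b_g$ detecting $\beta_g$.
\end{proof}

\subsection{The cases $j\leq3$}

Let $\zeta$ be the local system $(Q\wedge Q)\wedge(Q\wedge Q)^{-1}$ in $\cC$, or a smash power of it, and let $\cL=\nu\zeta$. Then $\cL_t=\Tot\tau_{\geq t}\cM^\bullet$, where $\cM^\bullet=\map(S,\zeta\wedge Y_S^\bullet)$. We may regard $U$ as a section of $\cM^0\simeq\HF$. Make $\map(S,H\wedge H)$ an $\HF$-algebra through the coface $\partial^1$. By the Thom isomorphism,
\[
\partial^0U=\Big(\sum_{v\geq0}a_vu^v\Big)\partial^1U\qquad\text{for unique } a_v=a_v(\cL)\in\pi_v\map(S,H\wedge H).
\]
This series is multiplicative in $\cL$, and it lies in a commutative ring of characteristic $2$. Therefore
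\begin{equation}\label{eq:frob}
a_{2^j}\big(\cL(Q)^{\wedge2^j}\big)=a_1(\cL(Q))^{2^j}.
\end{equation}

\begin{lemma}\label{lem:one}
Let $1\leq m\leq N\leq\infty$. If $d_{m+1}U=\sum_vc_vu^vU$ over $\RP^N$, then $c_m\in\E^{1,m}$ is represented by $a_m$.
\end{lemma}
\begin{proof}
There is a natural map from $\Tot$ to the functor $\Phi=\mathrm{fib}(\partial^0-\partial^1)$, formed from cosimplicial degrees $0$ and $1$. Apply it to the cofiber sequence
\[
\Sigma^m\mathrm H\pi_m\cM^\bullet\to\tau_{\leq m}\cM^\bullet\to\tau_{<m}\cM^\bullet .
\]
Since $\pi_m\cM^0=0$, the functor $\Sigma\Phi$ takes the first term to $\Sigma^m\mathrm H\pi_m\cM^1$. The boundary of any lift of $U$ therefore maps to a class in $H^m(\RP^N;\pi_m\cM^1)$ whose image in the cohomology of $\tau_{\leq m}\cM^1$ is $(\partial^0-\partial^1)U$. That class must be $a_mu^mU$.

On the first term, $\Tot\to\Phi$ is $\HF$-linear. On homotopy groups it is the inclusion of $\E^{1,m}$ as the $1$-cocycles, and it is zero in all other degrees. So the same class is also $c_mu^mU$.
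\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thom} for $j\leq3$]
First let $j=0$. The homotopy of $\gr^1\Lambda$ lies in degree $0$, so $d_2U=c_1uU$ for some $c_1$. Since $\cL(Q)$ is clutched by $1-\theta$, equation \eqref{eq:clutch} gives $c_1=\omega(Q)$. By Lemma \ref{lem:one}, $a_1(\cL(Q))$ represents $\omega(Q)$.

Now let $1\leq j\leq3$, $m=2^j$ and $\cL=\cL(Q)^{\wedge m}$. We claim that $\cL/\lambda^{m+1}$ is trivial over $\RP^{m-1}$. Apply Lemma \ref{lem:KP}(1) with $g=j+1$.
\begin{itemize}
\item For $j=1$ we have $n_2=2$, so $\cL$ itself is trivial over $\RP^1$.
\item For $j=2$, the element $\beta_3\in\pi_3S^0$ is divisible by $4$. So $\cL$ is clutched by a multiple of $4$ in $\pi_2\Lambda_0$. This lifts to $\Lambda_5$ by Lemma \ref{lem:Lambda}(2).
\item For $j=3$, the element $\beta_4\in\pi_7S^0$ is divisible by $8$. So $\cL$ is clutched by a multiple of $8$ in $\pi_6\Lambda_0$. This lifts to $\Lambda_{10}$.
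\end{itemize}
This proves the claim, so $U$ lifts to a section of $\cL_0/\cL_{m+1}$ over $\RP^{m-1}$. The induced section of $\cL_0/\cL_m$ extends over $\RP^\infty$. Indeed, the obstructions have coefficients in $\pi_a(\Lambda_0/\Lambda_m)$ for $a\geq m-1$, and these groups vanish by Lemma \ref{lem:Lambda}(1).

The boundary of this extension gives $d_{m+1}U=\sum_vc_vu^vU$ with $c_v\in\E^{m+1-v,m}$. It vanishes over $\RP^{m-1}$, so $c_v=0$ for $v<m$. By \eqref{eq:vanish}, $c_v=0$ for $v>m$. Finally, $c_m=(\Sq^0)^j\omega(Q)$ by Lemma \ref{lem:one} and \eqref{eq:frob}.
\end{proof}

\subsection{The cases $j\geq4$}

Here we must keep track of more than the leading term of the boundary of $U$. For $1\leq m<M\leq2m$, put
\[
\cN(m,M)=\pi_{-1}(\Lambda_m/\Lambda_M)^{\RP^\infty}.
\]
A class $w\in\cN(m,M)$ restricts to zero on $S^\infty$, because $\Lambda_m/\Lambda_M$ is connective. So $\mathrm{tr}(1)w=0$ by the projection formula, and
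\begin{equation}\label{eq:two}
2w=\kappa w.
\end{equation}

\begin{defn}
A class $w\in\cN(m,M)$ \underline{describes} a local system $\cL$ if $U$ lifts to a section $\widetilde U$ of $\cL_0/\cL_m$ over $\RP^\infty$ whose boundary in $\Sigma\cL_m/\cL_M$ is $w\widetilde U$.
\end{defn}

Any lift $\widetilde U$ trivializes $\cL/\lambda^m$, so it determines a unique such $w\in\cN(m,2m)$. If $w$ describes $\cL$, then so does its image for any smaller $M>m$, and $d_{m+1}U=\overline wU$, where $\overline w$ is the reduction of $w$. By the Leibniz rule applied to $\widetilde U^2$, the class $2w$ describes $\cL^{\wedge2}$.

\begin{lemma}\label{lem:level}
Let $m\leq m'<M\leq2m$, and let $w'\in\cN(m',M)$ have image $w\in\cN(m,M)$. Then $w'$ describes $\cL$ if and only if $w$ does.
\end{lemma}
\begin{proof}
The square of boundary maps
\[
\begin{array}{ccc}
\cL_0/\cL_{m'}&\longrightarrow&\Sigma\cL_{m'}/\cL_M\\
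\downarrow&&\downarrow\\
\cL_0/\cL_{m}&\longrightarrow&\Sigma\cL_{m}/\cL_M
\end{array}
\]
is cartesian, since both rows have fiber $\cL_0/\cL_M$. Suppose that $\widetilde U$ has boundary $w\widetilde U$. The class $w'\widetilde U$ lifts this boundary, so $\widetilde U$ has a lift $\widetilde U'$ with boundary $w'\widetilde U=w'\widetilde U'$. The converse follows from the commutativity of the square.
\end{proof}

\begin{prop}\label{prop:double}
Let $m\geq6$ and suppose that $w\in\cN(m,2m)$ describes $\cL$. For every $g\geq1$, the image of $\kappa_gw$ in $\cN(m+\mu_g,\,2m+3g-6)$ describes $\cL^{\wedge2^g}$.
\end{prop}
\begin{proof}
Put $M=2m+3g-6$. The bounds on $\mu_g$ and the hypothesis $m\geq6$ give $m+\mu_g<M\leq2m+\mu_g$, so the statement makes sense. We induct on $g$, for all $m$ at once.

The class $2w$ describes $\cL^{\wedge2}$. By \eqref{eq:two} and Lemma \ref{lem:level}, so does $\kappa_1w\in\cN(m+2,2m)$. This proves the case $g=1$. The corresponding lift of the Thom class determines a class $w_1\in\cN(m+2,2m+4)$ that describes $\cL^{\wedge2}$ and has image $2w$ in $\cN(m,2m)$.

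Let $g\geq2$. By the inductive hypothesis applied to $w_1$, the class $\kappa_{g-1}w_1\in\cN(m+2+\mu_{g-1},M+1)$ describes $\cL^{\wedge2^g}$. We have
\[
m+2+\mu_{g-1}\leq m+\mu_g<M\leq2m+\mu_{g-1}.
\]
By Lemma \ref{lem:level}, the image of $\kappa_{g-1}w_1$ in $\cN(m+\mu_{g-1},M)$ also describes $\cL^{\wedge2^g}$. By the last inequality, this image depends only on the image of $w_1$ in $\cN(m,2m)$. It is therefore $2\kappa_{g-1}w$, which is the image of $\kappa_gw$. Apply Lemma \ref{lem:level} once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thom} for $j=3+g$]
By the case $j=3$, the system $\cL(Q)^{\wedge8}$ is described by a class $w\in\cN(8,16)$ with reduction $\gamma_3(Q)u^8$. By Proposition \ref{prop:double}, $\kappa_gw$ describes $\cL(Q)^{\wedge2^j}$. It has level $8+\mu_g=m_j$, and its reduction is $b_g\gamma_3(Q)u^{8+n_g}$.
\end{proof}

\section{Equivariant and motivic results}\label{sec:mot}

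Let $\varepsilon$ be the switch on $S^{1,1}\wedge S^{1,1}$. We follow the usual convention that $h_0$ detects $1-\varepsilon=2+\rho\eta$, so that $h_0+\rho h_1$ detects $2$; see \cite{Mor,DI}.

\begin{lemma}\label{lem:omega}
In the settings of Theorem \ref{thm:A}, $\omega(S^{p,q})=ph_0+(p+q)\rho h_1$.
\end{lemma}
\begin{proof}
The identity $1-\theta\theta'=(1-\theta)+\theta(1-\theta')$ shows that $\omega$ takes smash products to sums. We have $\omega(S^{1,0})=h_0+\rho h_1$ and $\omega(S^{1,1})=h_0$.
\end{proof}

\begin{prop}\label{prop:clutch}
In the settings of Theorem \ref{thm:A}, let $Q=S^{p',q'}$ and $\cL=\cL(Q)^{\wedge2^j}$.
\begin{enumerate}
\item Suppose $j\leq1$, or $j\leq5$ in the real cases. Then $\cL$ is clutched by an element of $\pi_{v_j-1}\Lambda_0$ that has a lift to $\Lambda_{m_j}$ with reduction $\gamma_j(Q)$.
\item Suppose $N<n_{j+1}$, or $N<\psi(j)$ in the real cases. Then $\cL$ is trivial over $\RP^N$.
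\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:KP}(1) gives (2) for $N<n_{j+1}$. For $j\leq1$ we have $n_{j+1}=v_j$, so it also shows that $\cL$ is clutched by an element $\alpha_j\in\pi_{v_j-1}\Lambda_0$.

In $C_2$-spectra, $Q=S^W$ for a virtual representation $W$. The construction $E\mapsto S^{E\otimes W}$ on virtual bundles of rank $0$ gives a map $J_Q\colon BO\to BGL_1(\Lambda_0)$, and $\cL=J_Q(2^j(L-1))$. By Adams' computation of $KO(\RP^N)$ \cite{AdamsVF}, the bundle $2^j(L-1)$ on $\RP^{\psi(j)}$ is pulled back from a generator of $\pi_{\psi(j)}BO$. This gives (2) for $N<\psi(j)$. Since $\psi(j)=v_j$ for $j\leq5$, it also gives clutching elements $\alpha_j$ in that range. The generators of $\pi_9BO$ and $\pi_{10}BO$ are obtained from that of $\pi_8BO$ by composing with the classical Hopf map $\eta_{cl}$. So we may take $\alpha_4=\eta_{cl}\alpha_3$ and $\alpha_5=\eta_{cl}^2\alpha_3$.

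Betti realization from real motivic spectra to $C_2$-spectra is symmetric monoidal, and it preserves $H$ and $S^{p,q}$ \cite{HO}. We have $\cA_*^{C_2}=\M_2^{C_2}\otimes_{\M_2^\R}\cA_*^\R$, where $\cA_*^\R$ is free on generators of weight $\geq0$, and $\M_2^{C_2}$ is the sum of $\M_2^\R$ and a module concentrated in weights $\geq2$ \cite{HK,DI2}. So realization is an equivalence on $\map(S,Y_S^\bullet)$, and hence on $\Lambda$. The conclusions of the previous paragraph therefore hold over $\R$.

It remains to identify the reductions. For $j\leq3$, the element $\alpha_j$ lifts to level $2^j$ by Lemma \ref{lem:Lambda}. Its reduction is $\gamma_j(Q)$ by \eqref{eq:clutch}, Lemma \ref{lem:one} and \eqref{eq:frob}. The cases $j=4,5$ follow because $\eta_{cl}$ lifts to $\Lambda_2$ with reduction $b_1$, and $b_2=b_1^2$.
\end{proof}

\section{Differentials in the Adams spectral sequence}\label{sec:diff}

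\subsection{Proof of the main theorems}

\begin{thm}\label{thm:main}
Let $(\cC,H)$ satisfy the Connectivity Condition and let $R$ be an $E_\infty$-ring in $\cC$. Let $x\in E_2^{s,P}$ satisfy $d_rx=y$, let $0\leq i\leq s$, and suppose that $\Sigma^{1-i}P\simeq Q^{\wedge2^j}$. Then
\[
d_*\Sq^ix=\Sq^{i+r-1}y\ \dotplus\ \gamma_j(Q)\,\Sq^{i+v_j}x.
\]
\end{thm}
\begin{proof}
Use the notation of Section \ref{sec:ext}, and put $k=s-i$ and $n=\min(m_j,2\ell)$. We write $[n=a]$ for $1$ if $n=a$ and for $0$ otherwise. By Theorem \ref{thm:thom} and Proposition \ref{prop:dual}, in $B$ we have
\[
d_{n+1}e_{k+1}=[n=m_j]\,\gamma_j(Q)\,e_{k+1-v_j}.
\]
In $C_{2\ell}$ we have $d_{n+1}\iota=[n=2\ell]\,\iota'$. The Leibniz rule in $B\wedge C_{2\ell}$ gives
\[
d_{n+1}(e_{k+1}\iota)=[n=2\ell]\,e_{k+1}\iota'+[n=m_j]\,\gamma_j(Q)\,e_{k+1-v_j}\iota.
\]
Now map to $A$ using Proposition \ref{prop:square}. The class $e_{k+1}\iota$ goes to $\Sq_kx=\Sq^ix$. Since $y$ has filtration $s+r$, the class $e_{k+1}\iota'$ goes to $\Sq_{k+1}y=\Sq^{i+r-1}y$. The class $e_{k+1-v_j}\iota$ goes to $\Sq^{i+v_j}x$; this includes the case $v_j>k$, where the image is zero.
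\end{proof}

Theorem \ref{thm:A} is the case $P=S^{t,q}$ and $Q=S^{p',q'}$, by Lemma \ref{lem:omega}.

\begin{thm}\label{thm:third}
Let $R$, $x$, $y$ and $i$ be as in Theorem \ref{thm:main}, and put $k=s-i$. Suppose that $\cL=\cL(\Sigma^{1-i}P)$ is clutched by $\alpha\in\pi_k\Lambda_0$, and that $\alpha$ has a lift $\widetilde\alpha\in\pi_k\Lambda_m$ with $m\geq1$ and with reduction $c$. Then
\[
d_*\Sq^ix=\Sq^{i+r-1}y\ \dotplus\ c\,xy.
\]
The second term corresponds to a $d_{m+r}$.
\end{thm}
\begin{proof}
The object $Z=\Sigma^{k+1}V\wedge\cL^{S^{k+1}}$ is the cofiber of $\alpha\colon\Sigma^kV\to V$. Pulling back to $\RP^{k+1}$ and applying Proposition \ref{prop:dual} gives a map $Z\to B$. It carries the class $z$ of the top cell to $e_{k+1}$. It is a map under $V$, because the collapse onto the top cell of a manifold is Atiyah dual to the inclusion of a point. We obtain $T(Z)\to T(B)\to A$.

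By its definition, $T(Z)$ is the total cofiber of
\[
\begin{array}{ccc}
\Sigma^kV&\xrightarrow{\ \lambda^{2\ell}\ }&\Sigma^kV(2\ell)\\
{\scriptstyle\lambda^\ell\alpha}\downarrow&&\downarrow{\scriptstyle\alpha}\\
V(\ell)&\xrightarrow{\ \lambda^{\ell}\ }&V(2\ell).
\end{array}
\]
Let $T'$ be the cofiber of $\Sigma^kV(2\ell)\vee V(\ell)\to V(2\ell)$. Then $T(Z)$ is the cofiber of a map $\Sigma^{k+1}V\to T'$, and the class of its top cell is $z\iota$.

Put $n=\min(2\ell,\ell+m)$. The square is a restriction of the natural transformation $\widetilde\alpha\colon\Sigma^kV(t)\to V(t-m)$ of functors of $t\in\mathbb Z$. So the two maps out of its initial corner, together with the homotopy between the composites, factor through $\lambda^n\colon\Sigma^kV\to\Sigma^kV(n)$. The attaching map of the top cell is therefore $\lambda^n$ followed by a map $\phi\colon\Sigma^{k+1}V(n)\to T'$. Hence $d_{n+1}(z\iota)$ is the reduction of $\phi$.

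The projection of $\phi$ to $\Sigma^{k+1}V(2\ell)\vee\Sigma V(\ell)$ is $(\lambda^{2\ell-n},\lambda^{\ell+m-n}\widetilde\alpha)$. This determines $\phi$ modulo $\lambda$, because
\[
[\Sigma^{k+1}V(n),V(2\ell)/\lambda]=\pi_{k+1}\gr^{n-2\ell}\Lambda=0.
\]
Writing $z'$ for the class of the top cell of $T(V)$, we conclude that
\[
d_{n+1}(z\iota)=[n=2\ell]\,z\iota'+[n=\ell+m]\,c\,z'.
\]
By Proposition \ref{prop:square}, the classes $z\iota$, $z\iota'$ and $z'$ map to $\Sq^ix$, $\Sq^{i+r-1}y$ and $xy$.
\end{proof}

Theorem \ref{thm:B} follows from Theorem \ref{thm:third} and Proposition \ref{prop:clutch}. For its second part, take $\alpha=0$, $\widetilde\alpha=0$ and $m\geq r$.

\subsection{Applications}\label{sec:apps}

Sending $\xi_n$ to $\xi_n$ defines a map of Hopf algebroids from the classical dual Steenrod algebra to $\cA_*$. It induces the doubling map $\Ext_{cl}^{s,t}\to\Ext^{s,2t,t}$ (see \cite{DI,BCQ}), which commutes with products and with each $\Sq^i$. For $n\geq1$, the classes
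\[
h_n\in\Ext^{1,\,2^n,\,2^{n-1}},\qquad c_n\in\Ext^{3,\,11\cdot2^n,\,11\cdot2^{n-1}}
\]
are the doubles of the classical $h_{n-1}$ and $c_{n-1}$. Thus $\Sq^0h_n=h_{n+1}$ and $\Sq^0c_n=c_{n+1}$. Put $f_n=\Sq^1c_n$.

Equation \eqref{eq:d2} with $x=h_{n-1}$ and $i=0$ gives
\[
d_2h_n=(h_0+\rho h_1)h_{n-1}^2\qquad(n\geq3).
\]
These are the differentials of \cite{BCQ}, obtained here without computing $\Ext$.

\begin{proof}[Proof of Corollary \ref{cor:apps}]
Apply \eqref{eq:d2} with $x=c_{n-1}$ and $i=0$. The weight of $c_{n-1}$ is odd for $n=2$ and even for $n\geq3$, which gives the formulas in (1).

To see that the targets are nonzero, map $\cA_*$ to the classical dual Steenrod algebra. Equivariantly, use the forgetful functor. Motivically, set $\tau=1$, kill the Milnor $K$-theory of positive degree, and send $\tau_a\mapsto\xi_{a+1}$ and $\xi_a\mapsto\xi_a^2$. The target of $d_2c_n$ maps to the classical $h_0f_{n-1}$. This is nonzero by the computation of the classical $\Ext^5$ \cite{Lin,Chen}.

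For $n\geq3$, both $t$ and $q$ are divisible by $4$ for the classes $c_n$ and $h_n$. Theorem \ref{thm:A} applies to them with $i=1$, $j=2$ and $r=2$. It shows that $\Sq^1x$ survives to $E_3$ and that $d_3\Sq^1x=\Sq^2d_2x$.

For $x=c_n$, the Cartan formula and the relation $\Sq^1\Sq^1=0$ give (2). For $x=h_n$, the Cartan formula gives
\[
d_3(h_n^2)=\Sq^0(h_0+\rho h_1)\,h_{n-1}^4.
\]
The class $h_{n-1}^4$ is the double of the classical $h_{n-2}^4$, which is zero for $n\geq3$. This proves (3).
\end{proof}

\end{document}
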